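\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bH}{\mathbf H}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
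\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the global structure of groups definable in $1$-h-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for arbitrary groups definable in a $1$-h-minimal field of residue characteristic $0$. Up to finite index, such a group has a definable normal series with four factors. The first is a directed union of polydiscs whose group law is given, to any prescribed order, by the Hausdorff series of a Lie algebra over the valuation ring. The second is internal to $\RV$, and the third embeds in a power of the value group. The fourth is essentially a product of isotropic simple algebraic groups. The main step is the construction of a definable connected component relative to $\RV$, for which we prove a global Lie correspondence.
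\end{abstract}

\maketitle

\section{Introduction}

Hensel minimality (\cite{CHR}, \cite{CHRV}) is a tameness condition on valued fields of characteristic $0$. It holds in pure henselian fields and their analytic expansions, in $V$-minimal fields and in power bounded $T$-convex fields. It is preserved by arbitrary expansions of the leading term sort $\RV$.

Acosta L\'opez and Hasson \cite{AH} proved that a group $G$ definable in a $1$-h-minimal field $K$ is a Lie group over $K$, and that $\Lie(G)$ controls the germs of definable subgroups and morphisms. As $K$ is totally disconnected, a germ says little about the whole group. If $\CO$ is the valuation ring, then $K$, $\CO$, $K^\times$ and all elliptic curves have the same Lie algebra, and so do $\SL_2(K)$ and $\SL_2(\CO)$. The natural problem, in the spirit of Ax--Kochen--Ershov, is to describe all of $G$ relative to $\RV$. We do this in residue characteristic $0$.

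Three kinds of groups appear. Let $\CM$ be the maximal ideal of $\CO$ and $\Gamma$ the value group. A \emph{standard} group is an open polydisc $\CM L$, where $L$ is a Lie algebra over $\CO$, with a definable group law approximated by the Hausdorff series of $L$. A \emph{limit standard} group is the union of a definable directed family of standard groups (see Definition \ref{standard}). These play the role of unipotent groups; examples are $(K,+)$ and the kernel of reduction in $\GL_n(\CO)$. Next, an interpretable set is \emph{$\RV$-internal} if it is a definable image of a definable subset of some $\RV^m$. Finally, for an algebraic group $\bH$ over a field $F$, we let $\bH(F)^+$ be the subgroup of $\bH(F)$ generated by the unipotent elements. Our main result is:

\begin{introtheorem}\label{T1}
Let $G$ be a group definable in a $1$-h-minimal field $K$ of residue characteristic $0$. Then $G$ has definable normal subgroups $U\le N\le R\le G_1$, with $G_1$ of finite index, such that:
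\begin{enumerate}
\item $U$ is limit standard.
\item $N/U$ is $\RV$-internal.
\item $R/N$ embeds definably in some $\Gamma^m$.
\item $G_1/R$ is definably isomorphic to a group lying between $\prod_{i=1}^l\bH_i(k_i)^+$ and $\prod_{i=1}^l\bH_i(k_i)$. Here $l\ge0$, each $k_i$ is the residue field of a definable valuation ring properly containing $\CO$ (possibly $k_i=K$), and $\bH_i$ is an isotropic, adjoint, $k_i$-simple algebraic group.
\end{enumerate}
If $\Gamma$ is densely ordered, then $R/U$ is $\RV$-internal.
\end{introtheorem}

Most of the work goes into finding $U$. Call a definable group $G$ \emph{integral} if the eigenvalues of $\Ad(g)$ have absolute value $1$ for all $g\in G$. Nilpotent groups, one dimensional groups and $\GL_n(\CO)$ are integral, and so is the group $N$ that we construct. Integral groups have a connected component relative to $\RV$:

\begin{introtheorem}\label{T2}
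Let $K$ be as above and $G$ an integral definable group. There is a smallest definable subgroup $U(G)$ such that $G/U(G)$ is $\RV$-internal, and it is limit standard.

More precisely, there is a canonical definable $\CO$-Lie subalgebra $\Lambda(G)$ of $\Lie(G)$, spanning it over $K$, with the following property. For every $r\geq 1$, $\Lambda(G)$ is the union of a definable directed family $\CF$ of Lie subalgebras which are finitely generated $\CO$-modules, and $U(G)$ is the union of a definable family of subgroups $(U_L)_{L\in\CF}$. Each $U_L$ is standard of order $r$ modelled on $L$, and $U_L\sub U_{L'}$ if and only if $L\sub L'$.
\end{introtheorem}

We call $\fu(G)=\CM\Lambda(G)$ the Lie algebra of $U(G)$. By \cite[Corollary 6.14]{AH}, the $K$-Lie algebra of a subgroup determines its germ. The $\CO$-Lie algebra determines the whole component:

\begin{introtheorem}\label{T3}
Let $H_1,H_2$ be integral definable subgroups of a group definable in $K$. Then $U(H_1)\sub U(H_2)$ if and only if $\fu(H_1)\sub\fu(H_2)$.
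\end{introtheorem}

The closest earlier result is due to Hrushovski and Rideau-Kikuchi \cite{HR}. They show that an abelian group interpretable in an algebraically closed valued field (or in a suitable metastable theory) is an extension of a $\Gamma$-group by a directed union of stably dominated groups, and they leave the non-abelian case open. Our term ``limit standard'' imitates their terminology. Acosta L\'opez and Hils \cite{AcHi} classify one dimensional commutative groups in algebraically closed valued fields and in pseudo-local fields. Mutlu and Wang \cite{MW} study residually dominated groups in pure henselian fields, and Pillay, Yao and Zhang \cite{PYZ} decompose groups definable in $p$-adically closed fields. Halevi, Hasson and Peterzil \cite{HHP} treat interpretable definably semisimple groups in $V$-minimal, $T$-convex and $p$-adically closed fields. In general $1$-h-minimal fields, Gismatullin, Halupczok and Macpherson \cite{GHM} show that infinite non-abelian definably simple groups lie between $\bH(K)^+$ and $\bH(K)$ for some $\bH$.

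Theorem \ref{T1} assumes nothing about the group, the residue field or the value group. As far as we know it is new already for pure henselian fields. It has two limitations. As in \cite{AH} and \cite{GHM}, our groups live in powers of $K$, and we do not treat arbitrary interpretable groups. In mixed characteristic our results apply only after coarsening the valuation (Remark \ref{mixed}).

Since $\RV$ may carry any structure, neither stable domination nor NIP is available. We use instead types that are isolated over $\RV$. Such a type is a polydisc, and it has a tangent $\CO$-lattice in $\Lie(G)$. This lattice replaces rank in two classical arguments: the construction of a subgroup as the stabilizer of a generic type (as in \cite{HP}), and the proof of Zilber's indecomposability theorem.

\subsection{Structure of the paper}
Section \ref{prelim} collects the facts we use and defines standard groups. Section \ref{isolated} develops differential calculus on isolated types. In Section \ref{standard-section} we attach standard subgroups to lattices, and in Section \ref{integral} we prove Theorems \ref{T2} and \ref{T3}. Section \ref{linear} accounts for the failure of integrality and completes the proof of Theorem \ref{T1}. Section \ref{onedim} deals with nilpotent and one dimensional groups.

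\section{Preliminaries}\label{prelim}

From now on $K$ is a monster model of a $1$-h-minimal theory of residue characteristic $0$, and a \emph{model} is a small elementary substructure. The field in the statements above will be a model $K_0$. Sets of parameters $A,B,C$ are small subsets of $K$, and $\acl$ is taken in the field sort.

The valuation $|\cdot|$ is written multiplicatively, and is extended to tuples and matrices by taking the maximum. The residue field is $k$, and $\rv:K\to\RV=K^\times/(1+\CM)\cup\{0\}$ is the leading term map. We write $\CM^d$ for the cartesian power and $\CM\CM$ for the set of products of two elements of $\CM$. Either $\Gamma$ is dense and $\CM\CM=\CM$, or $\Gamma$ is discrete and $\CM=\pi\CO$ for some $\pi$.

\begin{fact}\label{hmin}
\begin{enumerate}
\item $K$ is henselian, $\acl$ satisfies exchange, and $\RV$ is stably embedded.
\item Every $(A\cup\RV)$-definable $X\sub K$ is \emph{prepared} by a finite $C\sub\acl(A)$: whether $b\in X$ depends only on $(\rv(b-c))_{c\in C}$. The elements of $K$ definable over $A\cup\RV$ are exactly those of $\acl(A)$.
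\item Let $f$ be an $(A\cup\RV)$-definable function on an open ball in $K$ disjoint from $\acl(A)$. Then $f$ is infinitely differentiable, each $|f^{(j)}|$ is constant, and for $s,t$ in the ball
\[
|f(s)-f(t)|=|f'(t)||s-t|,\qquad
\Big|f(s)-\sum_{j\le r}\frac{f^{(j)}(t)}{j!}(s-t)^j\Big|\le|f^{(r+1)}(t)||s-t|^{r+1}.
\]
\item A definable map $f$ from a closed ball in $K^d$ to itself, with $|f(s)-f(t)|<|s-t|$ for $s\ne t$, has a fixed point.
\end{enumerate}
\end{fact}

For (1)--(3) see \cite{CHR}, in particular Lemma 2.5.3, Proposition 2.6.12, Corollary 3.1.6 and Theorem 3.2.2. Parameters from $\RV$ are allowed by Theorem 4.1.19 there. Item (4) is \cite[Proposition 4.2]{AH}.

\begin{fact}[{\cite[Propositions 5.7, 5.17, 6.4, 6.10, 6.16]{AH}}]\label{lie}
A definable group $G$ has a unique structure of a definable strictly differentiable weak Lie group, and definable subgroups are embedded submanifolds. The charts may be chosen so that the group law has second order Taylor expansions, and the bracket of $\Lie(G)$ is then the quadratic part of the commutator. On a dense open subset of its domain, a definable map from an open subset of $K^d$ to $G$ or to $K^m$ is strictly differentiable and has second order Taylor expansions. If it is injective, it is an immersion on a dense open set.
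\end{fact}

A \emph{lattice} is a finitely generated $\CO$-submodule of some $K^N$, of any rank. Lattices are free. Among any $N+1$ vectors of $K^N$, one is an $\CO$-linear combination of the others: divide a linear relation by its largest coefficient. Hence the $\CO$-span of a definable set is definable, and $\dim_k\Lambda/\CM\Lambda\le N$ for every submodule $\Lambda\sub K^N$.

\begin{definition}
A definable map $f:\CM^a\to\CM^b$ is \emph{regular} if there is $\hat f\in\CO[[X_1,\dots,X_a]]^b$, without constant term and with linear part $J$, such that
\[
|f(s)-f(t)-J(s-t)|<|s-t|\quad(s\ne t),\qquad |f(s)-\hat f_{\le r}(s)|\le|s|^{r+1}\quad(r\ge0).
\]
Here $\hat f_{\le r}$ is the part of $\hat f$ of degree at most $r$.
\end{definition}

\begin{lemma}\label{regular}
The series $\hat f$ is unique. Polynomial maps over $\CO$ without constant term are regular. A composition of regular maps is regular, and its series is the composition of the series. If $a=b$ and $J\in\GL_a(\CO)$, then $f$ is an isometric bijection with regular inverse.
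\end{lemma}
\begin{proof}
A nonzero polynomial of degree at most $r$ is not bounded by $|s|^{r+1}$ near $0$, whence uniqueness. Regular maps are $1$-Lipschitz, so the next two claims follow by substitution. If $J\in\GL_a(\CO)$, the first inequality shows that $f$ is an isometry. For $u\in\CM^a$, Fact \ref{hmin}(4) applies to $s\mapsto s-J^{-1}(f(s)-u)$ on the ball $|s|\le|u|$, so $f$ is onto. If $\hat g$ is the formal inverse of $\hat f$, then $|\hat g_{\le r}(f(s))-s|\le|s|^{r+1}=|f(s)|^{r+1}$. The first inequality for $f^{-1}$ is that for $f$, multiplied by $J^{-1}$.
\end{proof}

We now adapt the standard groups of \cite[Part II, Chapter IV]{Ser}.

\begin{definition}\label{standard}
Let $L$ be a Lie algebra over $\CO$, free of finite rank, with the norm $|v|=\min\{|a|:v\in aL\}$. Let $H_r(u,v)=u+v+\frac12[u,v]+\cdots$ be its Hausdorff series up to degree $r$. A definable group $V$ is \emph{standard of order $r$, modelled on $L$}, if some definable bijection $\CM L\to V$ pulls the group law back to a law $*$ such that
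\begin{align*}
|u*v-u'*v'-(u-u')-(v-v')|&<\max(|u-u'|,|v-v'|)\quad\text{for }(u,v)\ne(u',v'),\\
|u*v-H_r(u,v)|&\le\max(|u|,|v|)^{r+1}.
\end{align*}
A definable group is \emph{limit standard} if, for every $r$, it is the union of a definable directed family of subgroups that are standard of order $r$.
\end{definition}

By the first inequality, translations are isometries and the balls $\epsilon L$, for $0\ne\epsilon\in\CM$, are normal subgroups. They form a central filtration, with factors $\epsilon L/\epsilon\CM L\cong(k^d,+)$. The fixed point argument of Lemma \ref{regular} applies to the power maps. So limit standard groups are uniquely divisible.

\section{Isolated points}\label{isolated}

In this section we study types over $A\cup\RV$. Write $[a/A]$ for the set of tuples with the same type as $a$ over $A\cup\RV$. The relation $a'\in[a/A]$ is type-definable over $A$, by the formulas $\forall\xi\,(\theta(a,\xi)\leftrightarrow\theta(a',\xi))$ with $\xi$ ranging over $\RV$. Stable embeddedness gives the \emph{extension property} (\cite[Appendix]{CH}): if $a'\in[a/A]$, then for every $b$ there is $b'$ with $a'b'\in[ab/A]$.

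\begin{definition}
A tuple $a$ is \emph{isolated} over $A$ if $[a/A]$ is $(A\cup\RV)$-definable. A tuple $x\in(K^\times)^m$ is \emph{free} over $A$ if $[x/A]$ is the box $P(x)=\prod_i x_i(1+\CM)$.
\end{definition}

A concatenation $(y,x)$ is free over $A$ if and only if $y$ is free over $A$ and $x$ is free over $Ay$. The same holds for isolated tuples. Free tuples are $\acl$-independent, and being free over $A$ is a type-definable condition.

By Fact \ref{hmin}(2), for a singleton $b\notin\acl(A)$ we have
\begin{equation}\label{ball}
[b/A]=\bigcap_{c\in\acl(A)}\{t:|t-b|<|b-c|\}.
\end{equation}
Thus $x\in K^\times$ is free over $A$ exactly when $\rv(x)\notin\rv(\acl(A))$. In particular there are free elements of any prescribed absolute value. Also, $b$ is isolated exactly when some $c\in\acl(A)$ is nearest to $b$, and then $b-c$ is free.

\begin{lemma}\label{coordinates}
If $a$ is isolated over $A$, then $\acl(Aa)=\acl(Ax)$ for some $x$ free over $A$. If $x$ is free over $A$, every tuple from $\acl(Ax)$ is isolated over $A$. Every nonempty $(A\cup\RV)$-definable set contains a point isolated over $A$.
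\end{lemma}
\begin{proof}
The first claim follows from the above, one coordinate at a time. If $a\in\acl(Ax)$, then $a=f(x)$ with $f$ definable over $A\cup\RV$, and $[a/A]=f(P(x))$. The last claim reduces to subsets $X\sub K$, and we may assume that $X$ misses $\acl(A)$. Let $C\ne\emptyset$ prepare $X$, take $b\in X$, and let $c\in C$ be nearest to $b$. The ball $|t-b|<|b-c|$ lies in $X$, so it misses $\acl(A)$, and $b-c$ is free.
\end{proof}

Isolated tuples $a_1,\dots,a_l$ are \emph{independent} over $A$ if $[a_1\dots a_l/A]=\prod_i[a_i/A]$. Equivalently, the free tuples given by Lemma \ref{coordinates} have a free concatenation.

\begin{lemma}\label{independence}
\begin{enumerate}
\item If $x$ is free over a model $B$ and $\tp(c/Bx)$ is finitely satisfiable in $B$, then $x$ is free over $Bc$.
\item If a concatenation $(x_1,\dots,x_N)$ is free over $A$ and $b$ has length less than $N$, then some $x_t$ is free over $Ab$.
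\item Let $(a_t,x_t)$ be infinitely many tuples with the same type $q$ over $A$, all lying in a definable set $Z$. Assume that all finite concatenations of distinct $x_t$ are free over $A$. Then for every $C\supseteq A$ there is $(a,x)\in Z$ realizing $q$, with $x$ free over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $c$ satisfies a formula $\exists\xi\,\exists x'\in P(x)\,(\theta(x,c,\xi)\wedge\neg\theta(x',c,\xi))$ over $Bx$. Then so does a tuple from $B$, a contradiction.

(2) Otherwise, for each $t$, some coordinate $x_{t,i}$ has the same leading term as an element $c_t\in\acl(Ab\,x_{t,<i})$. Replace this coordinate by $c_t$, for each $t$. The new tuple lies in the same box, so it is $\acl$-independent over $A$. Its dimension drops by at least $N$ over $Ab$, which is impossible.

(3) This follows from (2) by compactness.
\end{proof}

We use (1) in two ways. A tuple $a$ isolated over a model $B$ has a $B$-conjugate which is independent from each of finitely many given isolated tuples. Also, for $C\supseteq B$, it has a $B$-conjugate $a'$ with $[a'/C]=[a'/B]$.

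\subsection{Calculus on a box}
Let $x=(x_1,\dots,x_m)$ be free over $A$, and $F=\acl(Ax)$. A tuple $y$ from $F$ is $f(x)$ for a unique $(A\cup\RV)$-definable function $f$ on $P(x)$. We put
\[
y[s]=f(x_1(1+s_1),\dots,x_m(1+s_m))\qquad(s\in\CM^m).
\]
The image of this map is $[y/A]$. All points of $P(x)$ are conjugate over the parameters of $f$, so the generic properties in Fact \ref{lie} hold at every point. We let $\partial_iy$ be the $i$-th partial derivative of $y[s]$ at $0$. Then $\partial_i$ is a derivation of $F$.

\begin{lemma}\label{taylor}
Let $y\in F^\times$. Then $|\partial_iy|\le|y|$, and $s\mapsto y[s]/y-1$ is regular, with linear part $(\partial_iy/y)_i$. If $(y_1,\dots,y_m)$ is another free tuple with $\acl(Ay_1\dots y_m)=F$, then $(\partial_iy_j/y_j)\in\GL_m(\CO)$.
\end{lemma}
\begin{proof}
Each coordinate of a point of $P(x)$ is free over $A$ and the other coordinates. So Fact \ref{hmin}(3) applies in each variable separately. Since $\rv(y[s])$ is constant, we get $\partial_iy\cdot\CM\sub y\CM$, that is, $|\partial_iy|\le|y|$. The Taylor coefficients of $y[s]$ in the variable $s_i$ are the elements $\partial_i(\partial_i-1)\cdots(\partial_i-j+1)y/j!$ of $F$, so they too are bounded by $|y|$. Expand in $s_m$, then expand the coefficients in $s_{m-1}$, and so on. This gives the second inequality in the definition of regularity. For the first, change one variable at a time and use that $\rv((\partial_iy)[s])$ is constant.

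In the last claim the matrix has entries in $\CO$. So does its inverse, by symmetry and the chain rule.
\end{proof}

The next lemma says that a curve behaves like a polynomial of bounded degree on every closed subdisc. The proof is a Wronskian argument.

\begin{lemma}\label{interpolation}
Let $m=1$, $v\in F^N$ and $0\ne\epsilon\in\CM$. If $u_1,\dots,u_N\in\CO$ have distinct residues, then every $v[\epsilon u]$ with $u\in\CO$ is an $\CO$-linear combination of the $v[\epsilon u_j]$.
\end{lemma}
\begin{proof}
We may assume $A=\acl(A)$. For each $y\in F$ there is $c\in A$ with $|y-c|=|\partial y|$. Indeed, if $y\notin A$, choose $c$ with $y-c$ free and apply the last claim of Lemma \ref{taylor}. In particular $\ker\partial=A$.

We claim that every $A$-subspace $W\sub F$ of finite dimension $d$ has a basis $f_1,\dots,f_d$ with $|\det(\partial^if_j)_{i<d,\,j\le d}|=\prod_j|f_j|$. Multiplying all $f_j$ by $f$ multiplies the determinant by $f^d$, so we may assume $1\in W$. By induction $\partial W$ has such a basis $\partial f_2,\dots,\partial f_d$, and we may choose $f_j\in W$ with $|f_j|=|\partial f_j|$. Then $1,f_2,\dots,f_d$ is as required.

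Apply this to the $A$-span of the coordinates of $v$. Then $v=\sum_{j\le d}f_je_j$ with $d\le N$ and linearly independent $e_j\in A^N$. The matrix $(\partial^if_j/f_j)$ lies in $\GL_d(\CO)$. Hence the Taylor coefficients $v_0,\dots,v_{d-1}$ of $v[s]$ form a basis of $Y=\bigoplus_j\CO f_je_j$. By Lemma \ref{taylor},
\[
v[\epsilon u]\in\sum_{i<d}u^i\epsilon^iv_i+\epsilon^dY.
\]
Let $Y'=\bigoplus_{i<d}\CO\epsilon^iv_i$, so that $\epsilon^dY\sub\CM Y'$. Then $v[\epsilon u]$ lies in $Y'$, and its image in $Y'/\CM Y'$ is $(1,\bar u,\dots,\bar u^{d-1})$. By Vandermonde's determinant and Nakayama's lemma, the $v[\epsilon u_j]$ span $Y'$.
\end{proof}

\subsection{From isolated points to all points}

\begin{proposition}\label{covering}
Let $X$ be a $K_0$-definable set. Let $\sim$ be an $\Aut(K/K_0)$-invariant equivalence relation on $X$ which is a union of a small number of definable sets. Assume:
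\begin{enumerate}
\item[(a)] If $A\supseteq K_0$, $x\in K$ is free over $A$, and $a\in X$ is algebraic over $Ax$, then $a[s]\sim a$ for all $s\in\CM\CM$.
\item[(b)] If $a\in X$ is isolated over $K_0$, then $[a/K_0]$ lies in one equivalence class.
\end{enumerate}
Then $[a/K_0]$ lies in one equivalence class for every $a\in X$. If moreover $\sim$ is definable, then $X/{\sim}$ is $\RV$-internal. When $\Gamma$ is dense, (b) follows from (a).
\end{proposition}
\begin{proof}
We first show that for every $A\supseteq K_0$, each $a\in X$ is equivalent to a point isolated over $A$. We use induction on $\dim(a/A)$, the case of dimension $0$ being trivial. Let $b\notin\acl(A)$ be a coordinate of $a$. By induction $a\sim f(b,y)$, where $y$ is free over $Ab$ and $f$ is $(A\cup\RV)$-definable. If $b$ is isolated over $A$ we are done. So assume that no point of $\acl(A)$ is nearest to $b$. As $[by/A]=[b/A]\times P(y)$, we have $[b/Ay]=[b/A]$.

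Let $t\in[b/A]$. The radii in \eqref{ball} have no minimum. So by saturation there is $z\ne0$ with $b+z\CO\sub[b/A]$ and $t-b\in z\CM\CM$, and we may take $z$ free over $Ayb$. By the extension property there is $c$ with $(b,c)\in[(b+z,b)/Ay]$. Then $b-c$ is free over $Ayc$ and $|b-c|=|z|$. Applying (a) with $x=b-c$ gives $f(t,y)\sim f(b,y)\sim a$.

By compactness, $f(t,y)\sim a$ for all $t$ in one of the balls in \eqref{ball}. That ball contains some $t\in\acl(A)$, and then $f(t,y)\in\acl(Ay)$ is isolated over $A$. This completes the induction.

Now let $a'\in[a/K_0]$, and take $e\sim a$ isolated over $K_0$. Choose $e'$ with $a'e'\in[ae/K_0]$. By invariance and (b), $a'\sim e'\sim e\sim a$.

If $\sim$ is definable, compactness gives finitely many formulas $\theta_i$ such that the subsets of powers of $\RV$ defined by the $\theta_i(a,\xi)$ determine the class of $a$. By stable embeddedness these subsets are uniformly definable with parameters from $\RV$. So $X/{\sim}$ is $\RV$-internal.

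If $\Gamma$ is dense then $\CM\CM=\CM$, and (b) follows from (a) by moving one coordinate of a free tuple at a time.
\end{proof}

\section{Standard subgroups}\label{standard-section}

Let $G$ be an $n$-dimensional group defined, together with its Lie structure, over a model $K_0$. We identify $\fg=\Lie(G)$ with $K^n$ over $K_0$. All parameter sets contain $K_0$.

Suppose $g\in G$ is algebraic over $Ax$, with $x$ free over $A$. Let $\ell_i(g)\in\fg$ be the $i$-th partial derivative at $0$ of $s\mapsto g^{-1}g[s]$. It has coordinates in $\acl(Ax)$, and
\begin{equation}\label{leibniz}
\ell_i(gh)=\Ad(h)^{-1}\ell_i(g)+\ell_i(h).
\end{equation}
The \emph{tangent lattice} of $g$ over $A$ is $L(g/A)=\sum_i\CO\,\ell_i(g)$.

\begin{lemma}\label{tangent}
Let $y$ be free over $A$ with $\acl(Ay)=\acl(Ag)$, and let $\ell_j^y(g)$ be computed with respect to $y$. Then $\ell_i(g)=\sum_j(\partial_iy_j/y_j)\,\ell^y_j(g)$, and the $\ell_j^y(g)$ form a basis of $L(g/A)$. In particular $L(g/A)$ does not depend on $x$.
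\end{lemma}
\begin{proof}
The formula is the chain rule. Since $g$ and $y$ are interdefinable over $A\cup\RV$, the map $P(y)\to G$ giving $g$ is injective. It is therefore an immersion, and the $\ell_j^y(g)$ are linearly independent. As $x$ is isolated over $Ay$, the tuple $y$ extends to a free tuple $(y,z)$ interalgebraic with $x$ over $A$. By Lemma \ref{taylor}, the rows of $(\partial_iy_j/y_j)$ span $\CO^d$, where $d$ is the length of $y$.
\end{proof}

If $g,h$ are independent over $A$, then \eqref{leibniz} gives
\begin{equation}\label{sum}
[gh/A]=[g/A]\cdot[h/A],\qquad \Ad(h)L(gh/A)=L(g/A)+\Ad(h)L(h/A).
\end{equation}

\begin{lemma}\label{stabilizer}
Let $g,h$ be independent over $A$. If $L(g/A)\sub\Ad(h)L(h/A)$, then $[g/A]\cdot[h/A]=g\cdot[h/A]$. If the reverse inclusion holds, then $[g/A]\cdot[h/A]=[g/A]\cdot h$.
\end{lemma}
\begin{proof}
Let $x,x',y$ be free tuples interalgebraic over $A$ with $g$, $h$ and $p=gh$ respectively, with $y$ of length $d$. Working with the free tuple $(x,x')$, put $\mu(s,t)=(y_j[s,t]/y_j-1)_j$. This map is regular, and
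\begin{equation}\label{mu}
g[s]\,h[t]=p[\mu(s,t)],
\end{equation}
where $p[\cdot]$ refers to $y$. Under the first assumption, the vectors $\ell_i(p)$ in the directions of $x'$ span $L(p/A)$. By Lemma \ref{tangent}, the linear part of $\mu(0,\cdot)$ has a $d\times d$ minor which is a unit. By Lemma \ref{regular}, $\mu(0,\cdot)$ is onto $\CM^d$. Thus $[p/A]=g\cdot[h/A]$. The second case is symmetric.
\end{proof}

\begin{definition}
Let $L\sub\fg$ be a lattice definable over a model $B$. A \emph{generic point of $L$ over $B$} is an element $g\in G$, isolated over $B$, with $L(g/B)=L=\Ad(g)L$.
\end{definition}

The $B$-conjugates of a generic point are generic. For every model $B'\supseteq B$, one of them, $g'$, is generic over $B'$ and has $[g'/B']=[g'/B]$. So we may always enlarge $B$.

\begin{proposition}\label{UL}
Let $g$ be a generic point of $L$ over $B$.
\begin{enumerate}
\item $U_L=g^{-1}[g/B]$ is a subgroup depending only on $L$. It is definable over $K_0$ and any basis of $L$, and $aU_La^{-1}=U_{\Ad(a)L}$ for $a\in G$.
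\item If $h$ is isolated over $B$ and $L(h/B)\sub L$, then $[h/B]\sub hU_L$.
\item $L$ is a Lie subalgebra of $\fg$, and $U_L$ is standard of every order, modelled on $L$.
\item For $0\ne\epsilon\in\CM$, the lattice $\epsilon L$ has a generic point in $U_L$ over every sufficiently large model. If $\Gamma$ is dense, then $U_L=\bigcup_\epsilon U_{\epsilon L}$.
\item If $h\in U_L$ is isolated over a model $B'\supseteq Bg$, then $L(h/B')\sub\CM L$.
\item If $L'$ also has a generic point, then $U_{L'}\sub U_L$ if and only if $L'\sub L$.
\end{enumerate}
\end{proposition}
\begin{proof}
We write $[g]$ for $[g/B]$.

(1) Let $h$ be a generic point of $L$ over $B$, independent from $g$. By Lemma \ref{stabilizer}, $g^{-1}[g][h]=[h]$ and $[g][h]h^{-1}=[g]$. So $V=g^{-1}[g]$ equals $[h]h^{-1}$, and $VV=V$. Every $g'\in[g]$ is also generic and independent from $h$, so $g'^{-1}[g]=V$. Hence $V$ is closed under inverses. Any two generic points over $B$ are independent from a common third, so $V$ does not depend on $g$. It does not change when $B$ is enlarged, so it depends only on $L$. It is therefore fixed by all automorphisms fixing $K_0$ and $L$. Finally, if $a\in G(B)$, then $aga^{-1}$ is a generic point of $\Ad(a)L$.

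(2) Take $g$ independent from $h$. By Lemma \ref{stabilizer}, $h^{-1}[h]\sub[g]g^{-1}=U_L$.

(3) Take $h$ as in (1), and keep the notation of the proof of Lemma \ref{stabilizer}. Now $x,x',y$ all have length $d=\operatorname{rank}L$, and both $\mu_1=\mu(\cdot,0)$ and $\mu_2=\mu(0,\cdot)$ have invertible linear part. The map
\[
\phi:\CM^d\to U_L,\qquad\phi(s)=g^{-1}g[s],
\]
is a strictly differentiable bijection, definable over any model containing $Bg$. At every $s$, the vectors $\phi(s)^{-1}\partial\phi/\partial s_i=\ell_i(g)[s]/(1+s_i)$ form a basis of $L$, and $\Ad(\phi(s))L=L$.

By \eqref{mu}, $\phi(s)=g^{-1}p[\mu_1(s)]h^{-1}$ and $h[t]h^{-1}=\phi(\mu_1^{-1}\mu_2(t))$. So the group law in the chart $\phi$ is
\[
s*s'=\mu_1^{-1}\big(\mu(s,\mu_2^{-1}\mu_1(s'))\big).
\]
This is a regular map. By Lemma \ref{regular} its series $\Phi$ is a formal group law over $\CO$. By Fact \ref{lie}, $\phi'(0):\CO^d\to L$ takes the bracket of $\Phi$ to that of $\fg$, as both are read off from the quadratic terms of the law. So $L$ is a subalgebra.

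Over a $\mathbb Q$-algebra, every formal group law is isomorphic to the Hausdorff law of its Lie algebra, by a series with identity linear part (\cite[\S14]{Haz}; see also \cite[Part II, Chapter V]{Ser}). Compose $\phi$ with the truncation of this series at degree $r$. The resulting law is regular and its series agrees with $H_r$ up to degree $r$, as required.

(4) Translations for $*$ are isometric bijections of $\CM^d$, so
\begin{equation}\label{cosets}
\phi(s+\epsilon\CM^d)=\phi(s)\,\phi(\epsilon\CM^d)\qquad(s\in\CM^d).
\end{equation}
Let $z$ be free over a model containing $Bg\epsilon$, with all $|z_i|=|\epsilon|$. Then $\phi(z)$ is a generic point of $\epsilon L$, and $U_{\epsilon L}=\phi(\epsilon\CM^d)$.

(5) Write $h=\phi(s)$. Then $s\in\acl(B'h)$ and $|\partial_is_j|\le|s_j|<1$. Apply the chain rule.

(6) If $L'\sub L$, apply (2) over a common model. If $U_{L'}\sub U_L$, then (4) and (5) give $\CM L'\sub\CM L$. As $L$ is free, this implies $L'\sub L$.
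\end{proof}

\section{Integral groups}\label{integral}

In this section $G$ is integral. We show that its lattices with generic points include a directed family whose groups $U_L$ exhaust a definable subgroup.

For finite $S\sub G$, let $E_S$ be the $\CO$-span of $\Ad(S)$. Let $\CS$ be the set of finite $S$ for which $E_S$ is a ring containing $1$. Shirshov's theorem (\cite[\S4.2]{Row}) says that an $\CO$-algebra generated by finitely many matrices is a finitely generated $\CO$-module, provided all products of the generators are integral over $\CO$. Each $\Ad(g)$ is integral over $\CO$. So every finite subset of $G$ is contained in some $S\in\CS$, which may be taken inside the group it generates. For $S\in\CS$ put $G_S=\Ad^{-1}(E_S)$. This is a subgroup, since $\Ad(g)^{-1}\in\CO[\Ad(g)]$ by Cayley--Hamilton.

Let $\CL_S$ be the set of lattices having a generic point in $G_S$ over a model containing $S$. It contains $0$ and increases with $S$. Put
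\[
\CL=\bigcup_{S\in\CS}\CL_S,\qquad\Lambda=\bigcup_{L\in\CL}L,\qquad U=\bigcup_{L\in\CL}U_L.
\]
These sets are $\Aut(K/K_0)$-invariant.

\begin{lemma}\label{products}
Let $B$ be a model containing $S\in\CS$, and let $g_1,\dots,g_r\in G_S$ be isolated over $B$. Assume that $L=\sum_jE_SL(g_j/B)$ is $B$-definable. Then $L$ has a generic point $q_1\cdots q_l\in G_S$ over $B$. Here $l\le n$, the $q_i$ are independent over $B$, and each $q_i$ is $B$-conjugate to some $ag_j$ with $a\in S$.
\end{lemma}
\begin{proof}
Starting with the identity, we construct products $h$ of this form with $L(h/B)\sub L$. Suppose that the image of $L(h/B)$ in $L/\CM L$ is a proper subspace. Replace $h$ by a $B$-conjugate independent from each $g_j$; the dimension of this subspace is unchanged. Each $\Ad(g_j)$ is a unit of $E_S$, so the lattices $\Ad(ag_j)L(g_j/B)$ with $a\in S$ span $L$. Also $L(ag_j/B)=L(g_j/B)$. Hence some $q=ag_j$ satisfies
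\[
\Ad(q)L(q/B)\not\sub L(h/B)+\CM L.
\]
The group $G_S$ preserves $L$. By \eqref{sum}, $L(hq/B)\sub L$, and its image in $L/\CM L$ has larger dimension. After at most $n$ steps the tangent lattice is $L$, by Nakayama's lemma.
\end{proof}

\begin{corollary}\label{directed}
If $L_1,L_2\in\CL_S$, then $L=E_S(L_1+L_2)\in\CL_S$, and $U_L$ is the set of products of $n$ elements of $\bigcup_{a\in G_S}a(U_{L_1}\cup U_{L_2})a^{-1}$. In particular $\CL$ is directed, $\Lambda$ is a Lie algebra over $\CO$, and $U$ is a normal subgroup.
\end{corollary}
\begin{proof}
Apply Lemma \ref{products} to generic points of $L_1$ and $L_2$ over a common model. We have $[q_1\cdots q_l/B]=\prod_i[q_i/B]$, and $[q_i/B]$ is $q_iU_{L_1}$ or $q_iU_{L_2}$. This gives one inclusion. The other follows from Proposition \ref{UL}(1) and (6).
\end{proof}

The next three lemmas verify the hypotheses of Proposition \ref{covering} for the relation $g^{-1}h\in U$.

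\begin{lemma}\label{discs}
Let $x\in K$ be free over $A$, and let $g\in G$ be algebraic over $Ax$. Then $\CM L(g/A)\sub\Lambda$, and $g[s]\in gU$ for all $s\in\CM\CM$.
\end{lemma}
\begin{proof}
Fix $0\ne\epsilon\in\CM$ and a model $B\supseteq Ax\epsilon$. Put $v=\ell_1(g)$ and $N=n^2$. Choose units $u_1,\dots,u_N$ with distinct residues, each free over $B$. The point $g_j=g[\epsilon u_j]$ is isolated over $B$, and $L(g_j/B)=\CO\epsilon\,v[\epsilon u_j]$.

By Lemma \ref{interpolation}, $\sum_jL(g_j/B)$ is the span of $\{\epsilon\,v[\epsilon u]:u\in\CO\}$. So it is $B$-definable and contains $\epsilon v$. By the same lemma, each $\Ad(g_j)$ is in the span of $\Ad(g[\epsilon]),\dots,\Ad(g[N\epsilon])$. So the $g_j$ lie in $G_S$ for some $S\in\CS$ contained in $G(B)$. Lemma \ref{products} now gives $L\in\CL$, with a generic point over $B$, containing $\epsilon v$ and $L(g_1/B)$. This proves the first claim.

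By Proposition \ref{UL}(2), $[g_1/B]\sub g_1U$. In terms of the free element $x'=x(1+\epsilon u_1)$ over $A$, this says that $g_1[s]\in g_1U$ for all $s\in\epsilon\CM$. The pairs $(g_1,x')$ and $(g,x)$ have the same type over $A$ and $\rv(\epsilon)$. Since $U$ is invariant, $g[s]\in gU$ for all $s\in\epsilon\CM$.
\end{proof}

\begin{lemma}\label{top}
If $g\in G$ is isolated over $K_0$, then $[g/K_0]\sub gU$.
\end{lemma}
\begin{proof}
For dense $\Gamma$, apply Lemma \ref{discs} to one coordinate at a time. So let $\CM=\pi\CO$. Say $g\in\acl(K_0x)$ with $x$ free of length $m$, and put $w=(\Ad(g),\ell_1(g),\dots,\ell_m(g))\in K^N$. Let $(g_t,x_t,w_t)_{t\in\mathbb Q}$ be a Morley sequence over $K_0$ in a global coheir of $\tp(g,x,w/K_0)$. By Lemma \ref{independence}(1), finite concatenations of distinct $x_t$ are free over $K_0$.

Let $I=\{\pm1,\dots,\pm N\}$, and let $Z$ be the $\CO$-span of $\{w_t:t\in I\}$. One of $w_0,\dots,w_N$ is in the $\CO$-span of the others. By indiscernibility, $w_t\in Z$ whenever $-1<t<1$.

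Let $Y=\sum_{t\in I}L(g_t/K_0)$. By Lemma \ref{discs}, $\pi Y\sub\Lambda$. By Corollary \ref{directed} there are $S\in\CS$ containing $\{g_t:t\in I\}$, and $L_1\in\CL_S$, such that $\pi Y\sub L_1=E_SL_1$. Take a model $B$ containing $S$ and $\{w_t:t\in I\}$, over which $L_1$ has a generic point $h\in G_S$. By Lemma \ref{independence}(3) there is a $K_0$-conjugate $(g',x',w')$ of $(g,x,w)$ with $w'\in Z$ and $x'$ free over $B$. Every $B$-conjugate $g''$ of $g'$ then satisfies $g''\in G_S$ and $L(g''/B)\sub Y$. Put
\[
L=L_1+\sum_{g''}E_SL(g''/B).
\]
This module lies between $L_1$ and $L_1+E_SY$, and $(L_1+E_SY)/L_1$ is a finite dimensional $k$-vector space. So finitely many $g''$ suffice in the sum, and $L$ is a lattice. It is $\Aut(K/B)$-invariant, hence $B$-definable. Lemma \ref{products}, applied to $h$ and these $g''$, shows that $L\in\CL$ and that $L$ has a generic point over $B$. By Proposition \ref{UL}(2), $[g'/K_0]=[g'/B]\sub g'U$. By invariance the same holds for $g$.
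\end{proof}

Since $\Lambda/\CM\Lambda$ is finite dimensional, we can fix $S_0\in\CS$ and $L_0\in\CL_{S_0}$ with $\Lambda=L_0+\CM\Lambda$. Every lattice in $\Lambda$ is then contained in some $L_0+\epsilon L'$, with $L'\in\CL$ and $0\ne\epsilon\in\CM$.

\begin{lemma}\label{families}
There is a small collection of definable families of pairs $(L,U_L)$, with $L_0\sub L\in\CL$, whose lattices together are cofinal in $\CL$. In particular $U$ is a union of a small number of definable sets.
\end{lemma}
\begin{proof}
Consider triples $(S,L_1,\psi)$, where $S_0\sub S\in\CS$, $L_1$ is a lattice, and $\psi:\CO^d\to G_S$ is definable and strictly differentiable. We require, for all $u\in\CO^d$, that:
\begin{itemize}
\item the vectors $\psi(u)^{-1}\partial\psi/\partial u_i$ span $L_1$, and $\Ad(\psi(u))L_1=L_1$;
\item $\psi(u)^{-1}\psi(u+\CM^d)=\psi(0)^{-1}\psi(\CM^d)$.
\end{itemize}
Once the size of $S$ and a formula for $\psi$ are fixed, these are first order conditions on the parameters. Suppose they hold, and let $u$ be a tuple of units, free over a model containing the parameters. Then $\psi(u)$ is a generic point of $L_1$. So $L_1\in\CL_S$ and $U_{L_1}=\psi(0)^{-1}\psi(\CM^d)$. By Corollary \ref{directed}, $L=E_S(L_0+L_1)$ lies in $\CL$, and $U_L$ is uniformly definable from the parameters. These are our families.

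Let $L'\in\CL_S$ with $S\supseteq S_0$, and let $\phi$ be the chart of $U_{L'}$ built from a generic point in $G_S$. It takes values in $G_S$. By \eqref{cosets}, the map $\psi(u)=\phi(\epsilon u)$ satisfies the conditions with $L_1=\epsilon L'$. This proves cofinality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $D=\{g^{-1}g':g\in G,\ g'\in[g/K_0]\}$. This set is type-definable, and it contains every $U_L$. By Proposition \ref{covering} and the last three lemmas, $D\sub U$. So $U=D$ is both type-definable and a small union of definable sets. Hence $U$ is definable, and by invariance it is $K_0$-definable. Proposition \ref{covering} now shows that $G/U$ is $\RV$-internal.

Let $H$ be a definable subgroup with $G/H$ internal to $\RV$, and let $L\in\CL$. Take a generic point $g$ of $L$ over a model $B$ over which $H$ and its internality are defined. The coset $gH$ is $(B\cup\RV)$-definable, so it contains $[g/B]=gU_L$. Thus $U\sub H$. We put $U(G)=U$ and $\Lambda(G)=\Lambda$.

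A chart of $G$, evaluated at a free tuple, gives an isolated point whose tangent lattice has rank $n$. So $\Lambda$ spans $\fg$, by Lemma \ref{discs}.

It remains to find $\CF$. Let $N=n^2+1$. By compactness there is a finite union $\CF$ of the families in Lemma \ref{families} such that any $N$ elements of $U$ lie in $U_L$ for some $L\in\CF$. We claim that $\CF$ is cofinal in $\CL$. Let $L'\in\CL$ and $0\ne\epsilon\in\CM$. Choose independent generic points $p_1,\dots,p_N\in U_{L'}$ of $\epsilon L'$ over a model $B$. Choose $L\in\CF$ with all $p_j\in U_L$, and a basis $b$ of $L$. As $b$ has at most $n^2$ coordinates, Lemma \ref{independence}(2) gives $j$ with
\[
[p_j/Bb]=[p_j/B]=p_jU_{\epsilon L'}.
\]
The group $U_L$ is $Bb$-definable, so it contains this set. Hence $U_{\epsilon L'}\sub U_L$, and $L_0+\epsilon L'\sub L$ by Proposition \ref{UL}(6). This proves the claim.

So $\CF$ is directed, $U=\bigcup_{L\in\CF}U_L$, and $\Lambda=\bigcup\CF$ is definable, hence $K_0$-definable. The other properties of $\CF$ are given by Proposition \ref{UL}. For fixed $r$, compactness shows that finitely many formulas define charts of order $r$ for all the $U_L$ with $L\in\CF$. The required properties are then first order in the parameters of the family, so a family with these properties exists over $K_0$.
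\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\CL_i$ and $\Lambda_i$ be the objects attached to $H_i$. A generic point of $L$ in $H_i$ is also one in the ambient group, with the same $U_L$. So we may use Proposition \ref{UL} in the ambient group.

Assume $\CM\Lambda_1\sub\CM\Lambda_2$, and let $L\in\CL_1$. If $\Gamma$ is discrete, then $\Lambda_1\sub\Lambda_2$. So $L$ lies in a member of $\CL_2$, and $U_L\sub U(H_2)$ by Proposition \ref{UL}(6). If $\Gamma$ is dense, the same argument applies to each $\epsilon L$, and $U_L=\bigcup_\epsilon U_{\epsilon L}$.

Conversely, assume $U(H_1)\sub U(H_2)$. Let $L\in\CL_1$ and $0\ne\epsilon\in\CM$, and take an infinite independent sequence of conjugate generic points of $\epsilon L$ in $U_L$. Since $\CL_2$ has a definable cofinal subfamily, saturation gives $L'\in\CL_2$ such that $U_{L'}$ contains the whole sequence. By Lemma \ref{independence}(3), $\epsilon L$ has generic points in $U_{L'}$ over arbitrarily large models. By Proposition \ref{UL}(5), $\epsilon L\sub\CM L'$.
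\end{proof}

\begin{proposition}\label{dense}
Assume that $\Gamma$ is dense. Let $N$ be an integral definable subgroup of a definable group $R$, with $R/N$ internal to $\RV$. Then $R/U(N)$ is $\RV$-internal.
\end{proposition}
\begin{proof}
Let everything be defined over $K_0$, so that $[g/K_0]\sub gN$ for all $g\in R$. We check condition (a) of Proposition \ref{covering} for the cosets of $U(N)$. Let $x\in K$ be free over $A$, let $g\in R$ be algebraic over $Ax$, and let $0\ne\epsilon\in\CM$. Take $z$ free over a model $B\supseteq Ax$, with $|z|=|\epsilon|$. Then $h=g^{-1}g[z]$ lies in $N$, so $[h/B]\sub hU(N)$. That is, $g[z+\epsilon\CM]\sub g[z]U(N)$. As at the end of the proof of Lemma \ref{discs}, it follows that $g[\epsilon\CM]\sub gU(N)$.
\end{proof}

\section{Unbounded representations}\label{linear}

We now show that a definable group can fail to be integral only because of homomorphisms to $\Gamma$ and to isotropic simple groups.

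Let $\CO'\supsetneq\CO$ be a definable valuation ring, possibly $K$, with maximal ideal $\CM'$ and residue field $k'$. The field $k'$ carries a non-trivial henselian valuation with ring $\CO/\CM'$, whose value group is a convex subgroup of $\Gamma$. We write $|\cdot|$ for it and for its unique extension to the algebraic closure. For a matrix $s$ over $k'$, let $\lambda(s)$ be the largest absolute value of an eigenvalue of $s$.

By a \emph{representation} of $G$ we mean a homomorphism $\rho:G\to\GL_m(k')$, for some such $k'$, which is the reduction of a definable map $\tilde\rho:G\to\GL_m(\CO')$. It is \emph{unbounded} if the values $\lambda(\rho(g))$ have no upper bound in the value group of $k'$. An adjoint $k'$-simple group $\bH$, with Lie algebra $\fh$, is regarded as a subgroup of $\GL(\fh)$. A representation $G\to\bH(k')$ is \emph{isotropic} if $\bH$ is isotropic and the image contains $\bH(k')^+$. This passes to subgroups of finite index, because $\bH(k')^+$ is generated by divisible groups.

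\begin{lemma}\label{open}
Let $\bH$ be adjoint and $k'$-simple, and let $\rho:G\to\bH(k')$ be a representation with Zariski dense image. Then $\rho(G)$ is open in $\bH(k')$.
\end{lemma}
\begin{proof}
Some entry $f$ of $\tilde\rho$ takes infinitely many values modulo $\CM'$. Let $C$ prepare $f(G)$, and choose $a\in f(G)$ outside $C+\CM'$. Then $f(G)\supseteq a+\eta\CO$ for some unit $\eta$ of $\CO'$. Let $x$ be free over a model $B$ containing all the data, with $|x|=|\eta|$. By Lemma \ref{coordinates} there are $y$ free over $Bx$, and $g\in G$ algebraic over $Bxy$, with $f(g)=a+x$. Regard $x$ as free over $By$, and put $c(t)=\tilde\rho(g[t])$ for $t\in\CM$. By Fact \ref{hmin}(3) and Lemma \ref{taylor}, $c'(0)$ has entries in $\CO'$, and for some $\beta\in\CO'$
\begin{equation}\label{strict}
|c(t)-c(t')-c'(0)(t-t')|\le|\beta|\max(|t|,|t'|)\,|t-t'|.
\end{equation}
One entry of $c'(0)$ is $x$. So the reduction $X$ of $c(0)^{-1}c'(0)$ is a nonzero element of the Lie algebra of $\bH$.

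By Zariski density and simplicity, some conjugates $\rho(g_i)X\rho(g_i)^{-1}$, for $i\le d=\dim\bH$, form a basis of this Lie algebra. Put
\[
\Psi(t_1,\dots,t_d)=\prod_i\tilde\rho(g_i)\,c(0)^{-1}c(t_i)\,\tilde\rho(g_i)^{-1}.
\]
The reduction of $\Psi$ takes values in $\rho(G)$, and $\Psi$ satisfies an estimate of the form \eqref{strict}. The reduction of $\Psi'(0)$ is injective, so there is an $\CO'$-linear map $\tau$ with $\tau\Psi'(0)=\mathrm{id}$. For every sufficiently small unit $\delta$ of $\CO'$, the map $\tau(\Psi-1)$ sends $\delta\CO^d$ onto itself, by the fixed point argument of Lemma \ref{regular}. Hence $h\mapsto\bar\tau(h-1)$ maps every neighborhood of $1$ in $\rho(G)$ onto a neighborhood of $0$ in $k'^d$. As a map on $\bH$ it is \'etale at $1$, so it is injective near $1$ in $\bH(k')$. Therefore $\rho(G)$ contains a neighborhood of $1$.
\end{proof}

We use two theorems of Tits. Let $\bH$ be an isotropic, adjoint, $F$-simple group, where $F$ has characteristic $0$.

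\begin{fact}\label{tits}
\begin{enumerate}
\item \cite{Tits} A non-trivial subgroup of $\bH(F)$ normalized by $\bH(F)^+$ contains $\bH(F)^+$.
\item \cite[Theorem (T)]{Pra} If $F$ is henselian for a non-trivial rank one valuation, then every proper open subgroup of $\bH(F)^+$ is bounded.
\end{enumerate}
\end{fact}

An extension of (2) to definable subgroups and Krull valuations is given in \cite{GHM}. We prove the variant that we need.

\begin{lemma}\label{isotropic}
If the representation in Lemma \ref{open} is unbounded, then it is isotropic.
\end{lemma}
\begin{proof}
Let $\Sigma=\rho(G)$, and choose a basis of $\fh$ with structure constants of absolute value at most $1$. There is $\delta\in k'$ with $0<|\delta|<1$ such that $\Sigma$ contains all $h\in\bH(k')$ with $|h-1|\le|\delta|$. Let $y\in\fh$ be nilpotent, possibly $0$. We show that $\bH$ is isotropic and that $\exp(\ad y)\in\Sigma$.

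Let $F_0$ be the countable field generated by $\delta$, the structure constants and the coordinates of $y$. By saturation it is bounded. Choose $s\in\Sigma$ with $\lambda=\lambda(s)>|a|$ for all $a\in F_0$, and let
\[
V=\{a\in k':|a|\le\lambda^j\text{ for some }j\in\mathbb N\}.
\]
This is a henselian valuation ring containing $F_0$. So $F_0$ extends to a subfield $F\sub V$ mapping onto the residue field of $V$. The valuation of $F$ is henselian, and it has a rank one coarsening, which defines the same topology. The group $\bH$ is defined over $F$ and is $F$-simple. The kernel of the reduction $\bH(V)\to\bH(F)$ lies in $\Sigma$. So the reduction of an element of $\Sigma\cap\bH(V)$ lies in $\Sigma$.

Let $\fh_\lambda$ be the sum of the generalized eigenspaces of $s$ for the eigenvalues of absolute value $\lambda$. By henselianity it is defined over $k'$. As $\lambda>1$ is maximal, $\fh_\lambda$ is abelian and consists of nilpotent elements. So
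\[
Y=\{x\in\fh_\lambda:\exp(\ad ax)\in\Sigma\text{ whenever }|a|\le1\}
\]
is a module over $\CO/\CM'$. It satisfies $sY=Y$ and contains all $x\in\fh_\lambda$ with $|x|\le|\delta|$. Cayley--Hamilton for $s^{-1}$ gives $1=\sum_{i\ge1}b_is^i$ on $\fh_\lambda$, with $|b_i|\le\lambda^{-1}$. Hence $Y\sub bY$, where $b$ is the largest $b_i$, and so $Y$ is a $V$-module.

Take $x\in\fh_\lambda$ with $|x|=|\delta|$. Its reduction $\bar x\in\fh(F)$ is nonzero and nilpotent, and $\exp(\ad F\bar x)\sub\Sigma$. So $\bH$ is $F$-isotropic, and $\Sigma\cap\bH(F)^+$ is an unbounded open subgroup of $\bH(F)^+$. By Fact \ref{tits}(2), $\Sigma$ contains $\bH(F)^+$, which contains $\exp(\ad y)$.
\end{proof}

\begin{proposition}\label{eigenvalues}
Let $\rho$ be a representation of $G$. There are a definable subgroup $G_1$ of finite index, finitely many isotropic representations $\pi_i$ of $G_1$, and finitely many definable homomorphisms $\chi_j:G_1\to\Gamma$, such that $\lambda(\rho(g))\le1$ for all $g\in\bigcap_i\ker\pi_i\cap\bigcap_j\ker\chi_j$.
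\end{proposition}
\begin{proof}
We use induction on the dimension $d$ of the Zariski closure of $\rho(G)$. We may assume that $\lambda(\rho(g))>1$ for some $g$; in particular $d>0$.

We first reduce to the case where $\rho$ is unbounded. Let $V$ be the set of $a\in k'$ with $|a|\le\lambda(\rho(g))$ for some $g$. It is a definable valuation ring, since $\lambda(\rho(g^2))=\lambda(\rho(g))^2$. Its preimage $\CO''\sub\CO'$ properly contains $\CO$. Let $\mathfrak m$ be the maximal ideal of $V$, and $k''=V/\mathfrak m$. The characteristic polynomials of the matrices $\rho(g)^{\pm1}$ lie in $V[X]$. Let $E$ be the $V$-span of $\rho(G)$, and
\[
J=\{a\in E:\tr(aE)\sub\mathfrak m\}.
\]
Then $E/J$ is a finite dimensional $k''$-algebra, on which the trace induces a non-degenerate form. Let $\rho'$ be the action of $G$ on $E/J$ by left multiplication. If $a_i,b_j\in E$ lift dual bases, the entries of $\rho'(g)$ are the residues of the elements $\tr(\rho(g)a_ib_j)$. So $\rho'$ is a representation. Any $d+1$ of these functions of $g$ satisfy a nonzero polynomial relation, which we may scale to have nonzero reduction. So the Zariski closure of $\rho'(G)$ has dimension at most $d$.

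The eigenvalues of $\rho'(g)$ are among the residues of those of $\rho(g)$, by Cayley--Hamilton. Conversely, let $q\in V[X]$ lift the minimal polynomial of $\rho'(g)$. Then $q(\rho(g))\in J$, so its positive powers have trace in $\mathfrak m$. By Newton's identities its eigenvalues have residue $0$. So the residue of each eigenvalue of $\rho(g)$ is an eigenvalue of $\rho'(g)$. These residues are nonzero, whence $\lambda(\rho'(g))=\lambda(\rho(g))$. Thus $\rho'$ is unbounded, and we may replace $\rho$ by $\rho'$.

After passing to a subgroup of finite index, on which $\rho$ remains unbounded, we may assume that the Zariski closure $\bH$ of $\rho(G)$ is connected. Let $\bH_i$ be the $k'$-simple factors of the adjoint group of $\bH/\mathrm{Rad}(\bH)$, and let $\rho_i:G\to\bH_i(k')$ be the resulting representations. Let $\theta_j$ be a basis of the $k'$-rational characters of $\bH$, and put $\chi_j=|\theta_j\circ\rho|$. There is an integer $c$ such that
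\begin{equation}\label{weights}
\lambda(\rho(g))\le\max_{i,j}\big(\lambda(\rho_i(g)),\chi_j(g)^{\pm1}\big)^c\qquad(g\in G).
\end{equation}
Indeed, over the algebraic closure the semisimple part of $\rho(g)$ lies in a maximal torus of $\bH$. The weights of this torus are rational combinations of roots of the $\bH_i$ and characters of $\bH$. By henselianity, Galois conjugate characters of $\bH$ have the same absolute value at $\rho(g)$, so only rational characters are needed.

If $\dim\bH_i<d$ for all $i$, apply the induction hypothesis to the $\rho_i$ and use \eqref{weights}. Otherwise $\bH$ is semisimple with a single factor $\bH_1$, and has no characters. By \eqref{weights}, $\rho_1$ is unbounded. It is isotropic by Lemma \ref{isotropic}, and we take $\pi_1=\rho_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{eigenvalues} to $\Ad:G\to\GL_n(K)$. Shrink $G_1$ to make it normal, and add to the $\pi_i$ and $\chi_j$ their conjugates by representatives of $G/G_1$. Then
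\[
R=G_1\cap\bigcap_i\ker\pi_i\qquad\text{and}\qquad N=R\cap\bigcap_j\ker\chi_j
\]
are normal in $G$, and the $\chi_j$ embed $R/N$ in a power of $\Gamma$. For $g\in N$ we have $\lambda(\Ad(g)^{\pm1})\le1$. The adjoint representation of $N$ is the restriction of $\Ad$ to $\Lie(N)\sub\fg$, so $N$ is integral.

Choose a minimal subfamily $\pi_i:G_1\to\bH_i(k_i)$, $i\le l$, whose kernels still intersect in $R$. For each $i$, the image under $\pi_i$ of $\bigcap_{j\ne i}\ker\pi_j$ is non-trivial and is normalized by $\bH_i(k_i)^+$. By Fact \ref{tits}(1) it contains $\bH_i(k_i)^+$. This gives (4).

Containing $\bH_i(k_i)^+$ means containing $\exp(\ad y)$ for all nilpotent $y$. So the properties obtained so far are first order in the parameters, and we may take these in $K_0$. Put $U=U(N)$. By Theorem \ref{T2} it satisfies (1) and (2). By its minimality it is preserved by every definable automorphism of $N$, so it is normal in $G$. The last assertion is Proposition \ref{dense}.
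\end{proof}

For example, in $\GL_n(\CO)$ one may take $N=R=G$, with $U$ the kernel of reduction and $N/U=\GL_n(k)$. In $\GL_n(K)$, for $n\ge2$, one may take the scalar groups $1+\CM\le\CO^\times\le K^\times$, with top quotient $\mathrm{PGL}_n(K)$. The group $\SL_2(\CO')$ has the quotient $\mathrm{PSL}_2(k')$, which explains the fields $k_i$.

\section{Nilpotent and one dimensional groups}\label{onedim}

For the following groups only the first two factors are needed.

\begin{corollary}
Let $G$ be a definable group which is nilpotent or has an abelian Lie algebra. Then $G$ is an extension of an $\RV$-internal group by the limit standard group $U(G)$.

If $\Lie(G)$ is abelian, for instance if $\dim G=1$, then $U(G)$ is a $\mathbb Q$-vector space, central in a subgroup of finite index. In this case $G$ is abelian-by-finite if and only if $G/U(G)$ is.
\end{corollary}
\begin{proof}
The derivative of $h\mapsto ghg^{-1}h^{-1}$ at the identity is $\Ad(g)-1$. So $\Ad(g)$ is unipotent if $G$ is nilpotent. If $\Lie(G)$ is abelian, then $\Ad$ has finite image, and $G$ has a subgroup $G'$ of finite index with finite commutator subgroup \cite[Lemma 8.7, Proposition 8.9]{AH}. In both cases $G$ is integral, and Theorem \ref{T2} applies.

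In the second case $U=U(G)$ lies in $G'$, being divisible, and meets $[G',G']$ trivially, being torsion-free. As $U$ is normal, $[G',U]=1$. For the same reason, a subgroup of $G'$ which is abelian modulo $U$ is abelian.
\end{proof}

Acosta L\'opez and Hasson ask whether the center of a finite-by-abelian definable group has finite index \cite[Question 8.11]{AH}. The corollary places the obstruction in $\RV$, and it does occur there.

\begin{example}
Work in the pure valued field $\mathbb Q((t))$. List the primes as $p_0,p_1,\dots$, and for $a,b\in\mathbb Q^\times$ put $\beta(a,b)=\sum_iv_{p_{2i}}(a)\,v_{p_{2i+1}}(b)$. This function is computable, so it is definable in the field $\mathbb Q$ by \cite{Rob}. Let $G=\CO^\times\times\{\pm1\}$, with
\[
(a,\sigma)(b,\tau)=\big(ab,\ (-1)^{\beta(\bar a,\bar b)}\sigma\tau\big).
\]
Then $G$ is one dimensional and finite-by-abelian. Its commutator induces an alternating form of infinite rank on $\mathbb Q^\times/(\mathbb Q^\times)^2$, and such a form vanishes on no subspace of finite codimension. So $G$ is not abelian-by-finite, and its center has infinite index.
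\end{example}

\begin{remark}\label{mixed}
Let $K$ be $1$-h-minimal of mixed characteristic $(0,p)$, with $\CO[1/p]\ne K$. The last condition holds whenever $K$ is $\aleph_0$-saturated. By \cite[\S2.2]{CHRV}, the expansion of $K$ by $\CO[1/p]$ is $1$-h-minimal with respect to this valuation ring, whose residue characteristic is $0$. So Theorems \ref{T1}--\ref{T3} apply to the groups definable in $K$, with $\CO$, $\Gamma$ and $\RV$ referring to the coarser valuation. The resulting subgroups are definable in the expansion, but need not be definable in $K$.
\end{remark}

\end{document}
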